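\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}

\title{Short proofs for a few $c_2$ invariants of circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeats determined the $c_2$ invariant at the prime $2$ for the decompletions of the circulant graphs $C_n(1,3)$ and $C_{2k+2}(1,k)$. She also showed that, at any fixed prime, the $c_2$ invariants of these and seven further families of circulants are given by linear recurrences.

We give short, self-contained proofs of these results. Folding $C_n(1,3)$ in half leaves an involution when $n$ is even and a one-term recursion when $n$ is odd. The recurrences come from counting triples of kernel vectors with a transfer matrix, which works for every family $C_n(i,j)$ and at every prime power.
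\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a simple 4-regular graph. Deleting one vertex of $\Gamma$ leaves a graph $G$, called a \textbf{decompletion} of $\Gamma$, which may be read as a Feynman graph of $\phi^4$ theory. When $\Gamma$ is vertex-transitive the choice of vertex does not matter and we write $G=\widetilde{\Gamma}$.

\begin{definition}
For $1\leq i<j<n/2$, the \textbf{circulant graph} $C_n(i,j)$ has vertex set $\mathbb{Z}/n\mathbb{Z}$, with two vertices adjacent when their difference is $\pm i$ or $\pm j$.
\end{definition}

With one variable $a_e$ for each edge, the (dual) \textbf{Kirchhoff polynomial} of $G$ is
\[
\Psi_G=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}a_e .
\]
The Feynman period of $G$ is an integral of $\Psi_G^{-2}$. Schnetz \cite{SFq} proposed studying this integral through the zeros of $\Psi_G$ over finite fields.

\begin{definition}
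For a prime power $q$, let $[\Psi_G]_q$ be the number of zeros of $\Psi_G$ in $\mathbb{F}_q^{E(G)}$. The \textbf{$c_2$ invariant} of a decompletion $G$ at $q$ is
\[
c_2^{(q)}(G)=[\Psi_G]_q/q^2 \mod q.
\]
\end{definition}

The quotient is an integer by \cite[Section 3]{BrS}. We allow disconnected graphs, such as $C_n(2,4)$ for even $n$, and for these $\Psi_G=0$. Our subject is the following theorem.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item $c_2^{(2)}(\widetilde{C_n}(1,3))\equiv n \mod 2$ for $n\geq 7$.
\item $c_2^{(2)}(\widetilde{C_{2k+2}}(1,k))=0$ for $k\geq 3$.
\item Fix a prime power $q$ and integers $1\leq i<j$. Each of the sequences
\[
\bigl(c_2^{(q)}(\widetilde{C_n}(i,j))\bigr)_{n>2j}
\qquad\text{and}\qquad
\bigl(c_2^{(q)}(\widetilde{C_{2k+2}}(1,k))\bigr)_{k\geq 3}
\]
satisfies a linear recurrence with constant coefficients. A finite calculation gives the recurrence and its initial values, and so determines the whole sequence.
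\end{enumerate}
\end{thm}

The theorem is due to Yeats \cite{Ycirc}, who proved (3) for prime $q$ and
\[
(i,j)=(1,3),\ (1,4),\ (1,5),\ (1,6),\ (2,3),\ (2,4),\ (2,5),\ (3,4).
\]
Chorney and Yeats \cite{CY} extended (3), still at primes, to recursively constructible families of graphs. Both papers express $c_2$ through Dodgson polynomials, expand these in spanning forest polynomials, and follow products of $2q-2$ such polynomials under deletion and contraction. For (1) this takes a case analysis three reductions deep, and it ends in a recurrence of order six whose six initial values are computed separately. Panzer and Yeats \cite{PY} later expressed $c_2$ at primes through the Martin invariant, which gives another recursive way to compute it, but that identity is itself a substantial theorem.

\medskip

The proofs below use none of this machinery. Apart from the divisibility in the definition of $c_2$, they need only the matrix-tree theorem and classical linear algebra. The only base cases are a 4-cycle and a triangle. There are two main simplifications. For (1), we count the configurations fixed by a reflection on the quotient graph, where the parity of $n$ becomes visible. For (3), we replace the equation $\Psi_G=0$ by local equations, to which the ordinary transfer matrix method applies. Ideas taken from earlier work are credited where they occur.

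Section~\ref{prelim} proves two counting formulas for $c_2$. Section~\ref{13} treats $\widetilde{C_n}(1,3)$ at $2$, Section~\ref{ij} gives the recurrences, and Section~\ref{twins} treats $\widetilde{C_{2k+2}}(1,k)$.

\section{Preliminaries}\label{prelim}

All forests are spanning forests, and an isolated vertex counts as a tree. A forest \textbf{separates} a set of vertices if they do not all lie in one of its trees.

\begin{definition}
A \textbf{splitting} of a graph is a partition $(T,F)$ of its edges into a spanning tree $T$ and a forest $F$.
\end{definition}

If the graph has $m$ vertices and $2m-1-t$ edges, then $F$ has exactly $t$ trees.

The first formula appears in \cite[Sections 2 and 3]{Ycompl}, where it is deduced from results of Brown and Schnetz. We prove it directly. The identities \eqref{expand} and \eqref{jacobi} in the proof are those of \cite[Lemma 22]{BrS}.

\begin{lemma}\label{split}
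Let $G=\Gamma\smallsetminus v$, let $w$ be a neighbour of $v$, and let $u_1,u_2,u_3$ be the other neighbours of $w$. Then $c_2^{(2)}(G)$ is the parity of the number of splittings $(T,F)$ of $K=G\smallsetminus w$ in which $F$ separates $\{u_1,u_2,u_3\}$. In each such splitting $F$ has two trees.
\end{lemma}

\begin{proof}
The last claim holds because $|E(K)|=2|V(K)|-3$. Give a forest $F$ of $K$ the weight $\prod_{e\in E(K)\smallsetminus F}a_e$, and put $f_0=\Psi_K$. For $i=1,2,3$, let $f_i$ be the total weight of the forests with two trees, one containing $u_i$ and the other containing the remaining two $u$'s. Let $g$ be the total weight of the forests with three trees, one containing each $u_i$.

Write $z_i$ for the variable of the edge $wu_i$, and put $P(z)=z_1z_2+z_1z_3+z_2z_3$. Sorting the spanning trees of $G$ by their edges at $w$ gives
\begin{equation}\label{expand}
\Psi_G=f_0P(z)+(f_2+f_3)z_1+(f_1+f_3)z_2+(f_1+f_2)z_3+g.
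\end{equation}
Let $L$ be the Laplacian of $K$ with edge weights $1/a_e$ and with the row and column of $u_3$ removed. Write $L^{I,J}$ for its minor omitting the rows $u_i$, $i\in I$, and the columns $u_j$, $j\in J$. By the all minors matrix-tree theorem \cite{Chai}, multiplication by $\prod_{e\in E(K)}a_e$ turns
\[
\det L,\ \ L^{12,12},\ \ L^{1,1},\ \ L^{2,2},\ \ L^{1,2}
\qquad\text{into}\qquad
f_0,\ \ g,\ \ f_1+f_3,\ \ f_2+f_3,\ \ \pm f_3 .
\]
So the Desnanot--Jacobi identity $L^{12,12}\det L=L^{1,1}L^{2,2}-(L^{1,2})^2$ becomes
\begin{equation}\label{jacobi}
f_0\,g=P(f_1,f_2,f_3).
\end{equation}

Now fix $a\in\mathbb{F}_2^{E(K)}$ and count the zeros $z\in\mathbb{F}_2^3$ of \eqref{expand}. If $f_0=1$, then $\Psi_G=P(z_1+f_1,z_2+f_2,z_3+f_3)$ by \eqref{jacobi}, and this has $4$ zeros. If $f_0=0$, then \eqref{jacobi} shows that at most one of $f_1,f_2,f_3$ equals $1$. If one does, $\Psi_G$ is a nonconstant affine function and has $4$ zeros. If none does, $\Psi_G$ is constant and has $0$ or $8$ zeros. Hence, with $s=f_1+f_2+f_3$,
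\[
c_2^{(2)}(G)=\sum_{a\in\mathbb{F}_2^{E(K)}}(f_0+s+f_0s)\qquad\text{in }\mathbb{F}_2.
\]
A monomial sums to $1$ over $\mathbb{F}_2^{E(K)}$ if it involves every variable, and to $0$ otherwise. As $K$ has at least three vertices, no monomial of $f_0$ or $s$ involves every variable. The terms of $f_0s$ that do are those coming from a tree and a forest with no common edge, and these pairs are the splittings in the statement.
\end{proof}

The second formula holds for every $q$. Orient the edges of $G$ and choose a root vertex. Let $I_G$ be the incidence matrix, with $+1$ at heads and $-1$ at tails, without the row of the root. Let $\Lambda$ be the diagonal matrix of the $a_e$. One form of the matrix-tree theorem \cite[Section 2.1]{BrS}, valid also for disconnected $G$, is
\[
\Psi_G=\det M(a),\qquad M(a)=\begin{bmatrix}\Lambda & I_G^T\\ -I_G&0\end{bmatrix}.
\]

\begin{definition}
Let $N_q(G)$ be the number of ways to give each vertex $u$ a label $x_u\in\mathbb{F}_q^3$, and each edge $e$ labels $a_e\in\mathbb{F}_q$ and $y_e\in\mathbb{F}_q^3$, subject to the following conditions.
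\begin{itemize}
\item On an edge $e$ from $u$ to $u'$, we have $a_ey_e=x_u-x_{u'}$.
\item At the root, $x_u=0$. At any other vertex, the sum of the $y_e$ entering equals the sum of the $y_e$ leaving.
\end{itemize}
\end{definition}

\begin{lemma}\label{kernel}
For every decompletion $G$ we have $N_q(G)\equiv-[\Psi_G]_q \mod q^3$.
\end{lemma}

\begin{proof}
For fixed $a$, the conditions say that each of the three coordinates of $(y,x)$ lies in the kernel of $M(a)$. So there are $|\ker M(a)|^3$ solutions. This number is $1$ if $\Psi_G(a)\neq0$ and a multiple of $q^3$ otherwise. Summing over $a$ gives $q^{|E(G)|}-[\Psi_G]_q$ modulo $q^3$, and $|E(G)|\geq3$.
\end{proof}

Counts weighted by the size of a kernel have been used on graph hypersurfaces before, notably by Belkale and Brosnan \cite{BB} and, for the $c_2$ invariant, in \cite{BSY, Dor}. Taking three kernel vectors makes all singular matrices disappear modulo $q^3$.

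\section{$\widetilde{C_n}(1,3)$}\label{13}

Let $H$ be $C_n(1,3)$ with the vertices $n-1$, $0$ and $1$ deleted. Its vertices are the integers $2,\ldots,n-2$, and two of them are adjacent when they differ by $1$ or $3$. The forest of any splitting of $H$ has three trees. Call the splitting \textbf{good} if one of these trees contains $2$, another contains $n-2$, and the third contains both $4$ and $n-4$.

Good splittings are also the starting point of \cite[Section 4]{Ycirc}, and the use of a reflection to cancel the asymmetric ones comes from there.

\begin{lemma}\label{good}
For $n\geq7$, $c_2^{(2)}(\widetilde{C_n}(1,3))$ is the parity of the number of good splittings of $H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{split} with $v=0$ and $w=1$. The graph $K$ is $H$ together with the vertex $n-1$, which is joined to $U=\{2,n-4,n-2\}$. We must count the splittings $(T,F)$ of $K$ in which $F$ separates $\{2,4,n-2\}$. The tree $T$ has an edge at $n-1$. So does $F$, since otherwise all vertices of $H$ would lie in one tree of $F$. Group the splittings by their restriction $(T',F')$ to $H$.

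Suppose $T$ has two edges at $n-1$. Then $n-1$ is a leaf of $F$, so the condition on $F$ depends only on $F'$. The members of the group correspond to the pairs in $U$ separated by $T'$. Since $T'$ has two trees, there are $0$ or $2$ such pairs.

Suppose instead that $F$ has two edges at $n-1$, so that $(T',F')$ is a splitting of $H$. The members of the group correspond to those pairs in $U$, separated by $F'$, for which merging their two trees leaves $\{2,4,n-2\}$ separated. If $U$ meets at most two trees of $F'$, then there are $0$ or $2$ separated pairs and they merge the same trees, so the group has even size. If $U$ meets all three trees, then the two pairs containing $n-4$ qualify, because they keep $2$ and $n-2$ apart. The pair $\{2,n-2\}$ qualifies exactly when $4$ lies in the tree of $n-4$.

Thus the groups of odd size correspond to the good splittings of $H$.
\end{proof}

\begin{figure}
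\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \g/\s in {a/0,b/7.5}{
  \foreach \i in {2,...,7}{\node[v] (\g\i) at (\s+\i,0) {\i};}
  \draw (\g2)--(\g3)--(\g4)--(\g5)--(\g6)--(\g7);
  \draw (\g2) to[bend left=40] (\g5);
  \draw (\g3) to[bend left=40] (\g6);
  \draw (\g4) to[bend left=40] (\g7);
}
\draw[very thick] (a5) to[bend right=50] (a6);
\draw[very thick] (b5) to[bend right=50] (b7);
\end{tikzpicture}
\caption{$Q_{14}$ and $Q_{15}$, with the extra edge drawn thick.}\label{Q}
\end{figure}

\begin{prop}\label{parity}
For every $n\geq7$ we have $c_2^{(2)}(\widetilde{C_n}(1,3))\equiv n\mod 2$.
\end{prop}

\begin{proof}
For $n=7$ the graph $H$ is a 4-cycle, and its only good splitting has the single edge $\{3,4\}$ as forest. So let $n\geq8$ and $r=\lfloor n/2\rfloor$. The reflection $\sigma(i)=n-i$ of $H$ permutes the good splittings, so modulo $2$ we need only count the symmetric ones.

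Fold $H$ in half: let $Q_n$ be the graph whose vertices are the $\sigma$-orbits of vertices, named $2,\ldots,r$, and whose edges are the two-element orbits of edges. It consists of the edges $\{i,i+1\}$ and $\{i,i+3\}$ inside $\{2,\ldots,r\}$ and one extra edge, the image of $\{r-2,r+1\}$. The extra edge joins $r-2$ to $r-1$ if $n$ is even and to $r$ if $n$ is odd; see Figure~\ref{Q}. There are $r-1$ vertices and $2r-5$ edges, so the forest of any splitting of $Q_n$ has two trees.

Call a vertex or edge of $H$ a \textbf{hinge} if $\sigma$ fixes it. For even $n$ the only hinge is the vertex $r$. For odd $n$ the hinges are the edges $\{r,r+1\}$ and $\{r-1,r+2\}$, which lie over the vertices $r$ and $r-1$ of $Q_n$.

Let $S$ be a symmetric spanning subgraph of $H$, with image $\overline S$ in $Q_n$. If $\overline S$ has a cycle, its preimage has minimum degree at least $2$, so $S$ has a cycle. Over a component of $\overline S$ that is a tree lie two mirror copies of that tree, joined at the hinges of $S$ over it. They form two trees if there is no such hinge, one tree if there is one, and contain a cycle if there are two. In a symmetric good splitting, $\sigma$ exchanges the trees of $2$ and $n-2$ and preserves the tree of $4$. Hence a symmetric partition $(T,F)$ of $E(H)$ is a good splitting if and only if
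\begin{enumerate}
\item[(a)] $(\overline T,\overline F)$ is a splitting of $Q_n$ in which $\overline F$ separates $\{2,4\}$, and
\item[(b)] $T$ and $F$ each contain exactly one hinge, and that of $F$ lies over the tree of $4$.
\end{enumerate}

\textbf{Even $n$.} Condition (b) says only that $r$ and $4$ lie in the same tree of $\overline F$. Of the two parallel edges joining $r-2$ and $r-1$, one is in $\overline T$ and the other in $\overline F$. Exchanging them preserves (a) and (b) and is an involution without fixed points, so the count is even.

\textbf{Odd $n$.} Given a splitting as in (a), the number of ways to distribute the hinges as in (b) is the number of vertices among $r-1,r$ in the tree of $4$. This is odd exactly when $\overline F$ separates $\{r-1,r\}$. It remains to show that the following number is odd:
\[
b_n=\#\bigl\{\text{splittings of $Q_n$ whose forest separates both $\{2,4\}$ and $\{r-1,r\}$}\bigr\}.
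\]
The graph $Q_9$ is a triangle and the forest must be the edge $\{2,3\}$, so $b_9=1$.

For $n\geq11$ the vertex $2$ has just two neighbours, $3$ and $5$. It is not isolated in the spanning tree. Nor is it isolated in the forest, since $r-1$ and $r$ would then share the other tree. So it is a leaf of both, and deleting it leaves a splitting of $Q_n\smallsetminus2$ whose forest separates $\{r-1,r\}$. Conversely, such a splitting extends to one counted by $b_n$ once for each of the vertices $3,5$ that lies outside the tree of $4$. This number is odd exactly when the forest separates $\{3,5\}$. Lowering all labels by one turns $Q_n\smallsetminus 2$ into $Q_{n-2}$ and these two separation conditions into those defining $b_{n-2}$. Therefore $b_n\equiv b_{n-2}\mod 2$.
\end{proof}

\section{$\widetilde{C_n}(i,j)$ and other cyclic families}\label{ij}

All the families in Theorem~\ref{main} repeat a fixed pattern around a circle.

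\begin{definition}
Fix $\ell\geq1$, a finite set $W$, and a set $D\subseteq W\times W\times\{1,\ldots,\ell\}$. For $n>2\ell$, let $\Gamma_n$ have vertex set $W\times\mathbb{Z}/n\mathbb{Z}$, with an edge from $(w,t-d)$ to $(w',t)$ for each $(w,w',d)\in D$ and each $t$. We call $(\Gamma_n)$ a \textbf{cyclic family}, and we call $W\times\{t\}$ \textbf{layer} $t$.
\end{definition}

The graphs $C_n(i,j)$ form the cyclic family with $W=\{w\}$, $\ell=j$ and $D=\{(w,w,i),(w,w,j)\}$. The next proposition, an application of the transfer matrix method \cite[Section 4.7]{Sta}, therefore proves Theorem~\ref{main}(3) for them.

\begin{prop}\label{recurrence}
Let $(\Gamma_n)$ be a cyclic family of 4-regular graphs. Fix $w_0\in W$ and a prime power $q$, and put $G_n=\Gamma_n\smallsetminus(w_0,0)$. Then $(c_2^{(q)}(G_n))_{n>2\ell}$ satisfies a linear recurrence with constant coefficients. The coefficients and initial values are given by a finite calculation.
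\end{prop}

\begin{proof}
Put $v=(w_0,0)$ and take $(w_0,1)$ as root. Extend each labelling counted by $N_q(G_n)$ to $\Gamma_n$ by zero. In other words, the condition at $v$ is $x_v=0$, and the condition on an edge at $v$ is $a_e=0$, $y_e=0$. These edges contribute nothing to the sums at their other ends, so every other vertex and edge of $\Gamma_n$ keeps its usual condition.

Let $s_t$ list the labels of the vertices in layer $t$ and of the edges starting there. It belongs to the finite set
\[
X=(\mathbb{F}_q^3)^W\times(\mathbb{F}_q\times\mathbb{F}_q^3)^D.
\]
The conditions on the vertices in layer $t$ and on the edges ending there involve only $s_{t-\ell},\ldots,s_t$. Let $A_t$ be the integer matrix, with rows and columns indexed by $X^\ell$, which has a $1$ in position
\[
\bigl((s_{t-\ell},\ldots,s_{t-1}),\,(s_{t-\ell+1},\ldots,s_t)\bigr)
\]
whenever these conditions hold, and $0$ everywhere else. The nonzero terms in the expansion of $\tr(A_0A_1\cdots A_{n-1})$ are the cyclic sequences $(s_t)$ satisfying all the conditions, so this trace is $N_q(G_n)$.

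The root and $v$ lie in layers $1$ and $0$, and the edges at $v$ end in layers $0,\ldots,\ell$. Hence the $A_t$ with $\ell<t<n$ all equal one matrix $A$, and neither $A$ nor $B=A_0\cdots A_\ell$ depends on $n$. Thus
\[
N_q(G_n)=\tr\bigl(BA^{n-\ell-1}\bigr).
\]
By the Cayley--Hamilton theorem, these integers satisfy the recurrence given by the characteristic polynomial of $A$, which is monic with integer coefficients. By Lemma~\ref{kernel}, the numbers $-N_q(G_n)/q^2$ are integers that reduce to $c_2^{(q)}(G_n)$ modulo $q$. So $c_2^{(q)}(G_n)$ satisfies the same recurrence, and the trace formula gives the initial values.
\end{proof}

\section{$\widetilde{C_{2k+2}}(1,k)$}\label{twins}

Put $m=k+1$. The gaps $\pm1,\pm k$ are precisely the residues modulo $2m$ that are congruent to $\pm1$ modulo $m$. So two vertices of $C_{2k+2}(1,k)$ are adjacent exactly when they differ by $\pm1$ modulo $m$. In particular, $t$ and $t+m$ have the same neighbours. Exchanging two such vertices is the device used for X-ladders in \cite[Section 4]{CY}.

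\begin{prop}\label{twin prop}
Let $k$ range over the integers $k\geq3$.
\begin{enumerate}
\item $c_2^{(2)}(\widetilde{C_{2k+2}}(1,k))=0$.
\item For fixed $q$, the sequence $c_2^{(q)}(\widetilde{C_{2k+2}}(1,k))$ satisfies a linear recurrence as in Proposition~\ref{recurrence}.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{split} with $v=0$ and $w=1$, so that $\{u_1,u_2,u_3\}=\{m,2,m+2\}$. Exchanging the vertices $2$ and $m+2$ is an automorphism of $K$ that preserves this set. It therefore acts as an involution on the splittings being counted. Since $m\geq4$, these two vertices are joined in $K$ by three paths of length two, through $m+1$, $3$ and $m+3$. In a fixed splitting each path would lie wholly in $T$ or wholly in $F$. Two of the paths would then form a 4-cycle in $T$ or in $F$, which is impossible. So the involution has no fixed point, and (1) follows.

For (2), take the pairs $\{t,t+m\}$ as the $m$ layers. This presents the graphs as the cyclic family with $|W|=2$, $\ell=1$ and $D=W\times W\times\{1\}$, so Proposition~\ref{recurrence} applies.
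\end{proof}

Propositions~\ref{parity}, \ref{recurrence} and \ref{twin prop} together prove Theorem~\ref{main}.

\section{Conclusion}

The values at $2$ have local explanations. A pair of vertices with the same neighbours makes $c_2^{(2)}$ vanish for $\widetilde{C_{2k+2}}(1,k)$. For $\widetilde{C_n}(1,3)$ the answer is decided at the fold, which creates a double edge exactly when $n$ is even. Both arguments use involutions and say nothing about odd primes.

The recurrences need only that the equations defining $N_q$ are local, which is why neither the size of the gaps nor the primality of $q$ plays any part. As $\mathbb{Z}/q\mathbb{Z}$ is finite, all these sequences are eventually periodic. The transfer matrix for $C_n(i,j)$ has $q^{11j}$ rows, so it is not a practical algorithm. For explicit data, such as the system written out for $\widetilde{C_n}(2,3)$ at $2$ in \cite{Ycirc} or the computations in \cite{Ypre}, the spanning forest method remains the better tool.

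\end{document}
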